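\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{known}{Theorem}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{mainprop}[maintheo]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
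\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coind}{Coind}

\title[Three tame primes and the $K(\pi,1)$ property]{Three tame primes make an arithmetic curve a $K(\pi,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectrum of the ring of $S$-integers of any number field, marked at any finite set of places, becomes a $K(\pi,1)$ for $p$ after three suitable tame primes are removed. In particular, the corresponding pro-$p$ Galois group with restricted ramification has cohomological dimension $2$. In Schmidt's theorem the number of primes removed grows with the degree of the field and with the number of prescribed places. Our statement about Galois groups also holds for $p=2$ over fields with real places.
\end{abstract}

\maketitle

In 1964 Golod and Shafarevich showed that the maximal pro-$p$ extension of a number field unramified outside a finite set of tame primes can be infinite. For forty years little else was known about the Galois groups of such infinite extensions. Labute (see \cite{La}) then found examples over $\Q$ of cohomological dimension $2$, by means of his theory of mild groups. Schmidt (see \cite{S1}, \cite{S2}) proved that for odd $p$ this situation can be reached over any number field, with any finite set of places prescribed to split, by allowing finitely many more primes to ramify. The cohomology of the group is then the \'etale cohomology of the corresponding arithmetic curve, which is said to be a $K(\pi,1)$ for $p$. Labute and Min\'a\v c (see \cite{LM}, and also \cite{Fo}) extended the theory of mild groups to $p=2$, which extends Schmidt's theorem to $p=2$ over totally imaginary fields.

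How many primes have to be removed? For a closed orientable $3$-manifold, one knot suffices to make the complement aspherical (see \cite{My}). Over $\Q$, with no splitting condition, Forr\'e and G\"artner \cite{FG} showed that two additional primes suffice; see also \cite{FHL} for recent work on linking numbers and mildness. Over a general field, each fundamental unit and each split place contributes a relation, and Schmidt's construction spends new primes on each of them. We show that three primes always suffice. To our knowledge, no bound independent of the field and of the split places was known.

\section{The $K(\pi,1)$ property}

We first fix the notation and recall the two results on which the rest depends. The reader may consult \cite{NSW} and \cite{S2} for background.

\subsection{Notation}

Throughout, $p$ is a prime number, possibly $2$. A \emph{pair} $(S,T)$ over a number field $F$ consists of two disjoint finite sets of places of $F$ such that \emph{$T$ contains all archimedean places}. The word \emph{prime} refers to a finite place. We write:

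\begin{center}
\begin{tabular}{lp{10cm}}
$G_F$ & for the absolute Galois group of $F$,\\
$D_v\supset I_v$ & for a decomposition group of $v$ in $G_F$, fixed once and for all, and its inertia subgroup,\\
$\nu_v$ & for the unramified character $D_v\to\F_p$ with $\nu_v(\Frob_v)=1$,\\
$G(p)$ & for the maximal pro-$p$ quotient of a profinite group $G$,\\
$H^i(G),\ h^i(G)$ & for $H^i(G,\F_p)$ and its dimension,\\
$\chi_2(G)$ & $=1-h^1(G)+h^2(G)$,\\
$\delta,\ \delta_v$ & $=1$ if $\mu_p\subset F$ (resp.\ $\mu_p\subset F_v$), and $0$ otherwise,\\
$\Cl^T(F)$ & for the class group of the ring of $T$-integers of $F$,\\
$V_S^T(F)$ & for the group of $x\in F^\times/F^{\times p}$ with $x\in F_v^{\times p}$ for $v\in S$ and $p\mid v(x)$ for $v\notin T$,\\
$G_S^T(F)$ & for the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $S$ in which $T$ splits completely,\\
$\chi(S,T)$ & $=|T|-\sum_{v\in S,\ v\mid p}[F_v:\Q_p]$,\\
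$A^\vee$ & for the dual of an $\F_p$-vector space $A$.
\end{tabular}
\end{center}

For an extension $L/F$, we write $T_L$ for the set of places of $L$ above $T$. Cochains are continuous and normalized, and are written additively even when they take values in $\mu_p$ or $\overline F^\times$. We identify $F^\times/F^{\times p}$ with $H^1(G_F,\mu_p)$ and $\frac1p\Z/\Z$ with $\F_p$. The local invariants are normalized by $\inv_v(\nu_v\cup x)=v(x)\bmod p$.

For a prime $v$ one has $h^2(D_v)=\delta_v$ and $h^1(D_v)=1+\delta_v+[F_v:\Q_p]$, where the last term is omitted if $v\nmid p$.

\subsection{Aspherical pairs}

The number of relations of $G_S^T(F)$ is limited by a classical inequality (see \cite{Ko}), whose proof we recall in \S\ref{sec:koch}.

\begin{known}[Shafarevich, Koch]\label{SK}
If $S\neq\emptyset$, then $\chi_2(G_S^T(F))\leq\chi(S,T)$.
\end{known}

We call a pair $(S,T)$ with $S\neq\emptyset$ \emph{aspherical} if
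\[
\cd G_S^T(F)\leq 2\qquad\text{and}\qquad\chi_2(G_S^T(F))=\chi(S,T).
\]
Suppose that $p$ is odd or that $F$ is totally imaginary. Then this says exactly that the curve $\Spec\mathcal O_F\smallsetminus S$, marked at the primes of $T$, is a $K(\pi,1)$ for $p$ (see \cite[Lemma 2.2, Theorem 3.6, Korollar 3.7]{S2}). For $p=2$ and fields with real places, we take it as the definition of that property.

Cohomological dimension $2$ is detected by the following criterion (see \cite[Theorem 1.1]{LM}, which covers all $p$).

\begin{known}[Labute, Schmidt, Labute--Min\'a\v c]\label{mild}
Let $G$ be a finitely generated pro-$p$ group with $H^2(G)\neq0$. Suppose that $H^1(G)=U\oplus V$, that the cup product vanishes on $V\times V$, and that it maps $U\otimes V$ onto $H^2(G)$. Then $G$ is mild; in particular $\cd G=2$.
\end{known}

Our aim is to prove the following.

\begin{maintheo}\label{A}
Let $K$ be a number field and $(S,T)$ a pair over $K$. Let $Q$ be a finite set of primes disjoint from $S\cup T$, and $\MM$ a set of primes of Dirichlet density zero. Then there are three primes $a,b,c$ of $K$, outside $S\cup T\cup Q\cup\MM$ and of norm $\equiv1\bmod p$, such that $S'=S\cup\{a,b,c\}$ and $G=G_{S'}^T(K)$ satisfy:
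\begin{enumerate}
\item the pair $(S',T)$ is aspherical, and $\cd G=2$;
\item for every $v\in S'$, the map $D_v(p)\to G$ is injective, that is, the maximal pro-$p$ extension of $K_v$ is realized;
\item for every $v\in Q$, the decomposition group of $v$ in $G$ is isomorphic to $\Z_p$.
\end{enumerate}
\end{maintheo}

The set $S$ may be empty and may contain primes above $p$. Nothing is assumed about the class number or the roots of unity of $K$.

In Schmidt's theorem, $H^2(G)$ is moreover spanned by cup products. This is impossible with a bounded number of primes (see \S\ref{sec:three}), so Theorem \ref{mild} cannot be applied to $G$. We apply it to an open subgroup instead.

\begin{mainprop}\label{B}
Let $T$ be a finite set of places of $K$, containing the archimedean ones, such that $p\nmid|\Cl^T(K)|$. Let $n\geq2p(|T|+3)$ be a power of $p$, and let $\MM$ have density zero. There is a set $S_0$ of three primes of norm $\equiv1\bmod p$, outside $T\cup\MM$, such that:
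\begin{enumerate}
\item $G_{S_0}^T(K)$ has a normal subgroup, with cyclic quotient of order $n$, which satisfies the hypotheses of Theorem \ref{mild};
\item the pair $(S_0,T)$ is aspherical;
\item $h^1(G_{S_0}^T(K))=3$, and $D_v(p)\to G_{S_0}^T(K)$ is injective for $v\in S_0$.
\end{enumerate}
\end{mainprop}

The prime $a$ produces a cyclic extension $L/K$ of degree $n$ in which $b$ and $c$ split. Over $L$ there are then about $n^2$ cup products for about $n|T|$ relations. Passing to an extension in order to multiply a few primes is a familiar way of obtaining infinite towers (see \cite{Sc}, \cite{HMR}).

Here, however, we must know the cup products. Those involving two conjugates of the same prime are not prescribed by the Chebotarev theorem; they are versions of the spin of \cite{FIMR}. We choose $b$ and $c$ with the same spin, by the pigeonhole principle, and arrange for the unknown terms to cancel. This use of the pigeonhole principle goes back to Shafarevich's work on solvable groups (see \cite[Ch.~IX]{NSW}) and also appears in \cite{KLR}.

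The paper is arranged as follows. In Section 2 we show that the cup products between a new prime and finitely many old ones can be prescribed, including the components that are invisible locally. In Section 3 we choose the three primes and prove Proposition \ref{B}. In Section 4 we deduce Theorem \ref{A}. Section 5 treats two special cases.

\section{Construction of a prime with given cup products}

\subsection{Generators and locally trivial classes}\label{sec:koch}

Let $(S,T)$ be a pair over $F$, and put $G=G_S^T(F)$. For $v\notin S$, set $\LL_v=0$ if $v\in T$ and $\LL_v=\F_p\nu_v$ otherwise. Then $H^1(G)$ is the Selmer group defined by these local conditions, with no condition at $S$, and its dual Selmer group is $V_S^T(F)$. The Greenberg--Wiles formula (see \cite[8.7.9 and 10.7.10]{NSW}) gives
\begin{equation}\label{h1}
h^1(G)=1-\delta-|T|+\dim V_S^T(F)+\sum_{v\in S}\bigl(h^1(D_v)-1\bigr).
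\end{equation}

Let $f$ be a $2$-cocycle of $G$ with values in $\F_p$, viewed on $G_F$. For $v\notin S$, we choose a cochain $\beta_v$ on $D_v$ with $d\beta_v=f|_{D_v}$ as follows. If $v\in T$, we take $\beta_v=0$. Otherwise we take $\beta_v$ inflated from $D_v/I_v\simeq\widehat\Z$. Thus $\beta_v$ is unique up to $\LL_v$.

In particular, the local class $f_v\in H^2(D_v)$ vanishes for $v\notin S$. Let $\Sh(G)\subset H^2(G)$ be the group of classes for which all the $f_v$ vanish.

\begin{lemma}[Koch]\label{lambda}
There is a canonical injection $\lambda:\Sh(G)\to V_S^T(F)^\vee$, given by
\[
\lambda(f)(x)=\sum_{v\notin S}\inv_v\bigl((\beta_v-\beta)\cup x\bigr),
\]
where $\beta$ is any cochain of $G_F$ with $d\beta=f$.
\end{lemma}

\begin{proof}
The map $H^2(G_F)\to\prod_vH^2(D_v)$ is injective, by the Hasse principle for the Brauer group of $F(\mu_p)$. Hence $\beta$ exists. The characters $\beta_v-\beta$ are unramified for almost all $v$, so the sum is finite. It is independent of the $\beta_v$ by orthogonality, and of $\beta$ by the reciprocity law.

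Let $\widetilde G$ be the central extension of $G$ defined by $f$. Then $\beta$ and $\beta_v$ correspond to liftings to $\widetilde G$ of $G_F\to G$ and $D_v\to G$, and $\beta_v-\beta$ is the difference of these liftings on $D_v$. So $\lambda(f)$ depends neither on the cocycle nor on the choice of the decomposition groups.

By Poitou--Tate duality, the sequence
\[
H^1(G_F)\longrightarrow\bigoplus_{v\notin S}H^1(D_v)/\LL_v\longrightarrow V_S^T(F)^\vee
\]
is exact. If $\lambda(f)=0$, we can therefore choose $\beta$ with $\beta_v-\beta\in\LL_v$ for all $v\notin S$. The lifting $G_F\to\widetilde G$ is then unramified outside $S$ and trivial at $T$. As $\widetilde G$ is a pro-$p$ group, this lifting factors through $G$, and the extension splits.
\end{proof}

If $\delta=1$, we identify $\F_p$ with $\mu_p$, and the invariants of the $f_v$ have sum zero. For $S\neq\emptyset$ we obtain in all cases
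\[
h^2(G)\leq\dim V_S^T(F)+\sum_{v\in S}\delta_v-\delta .
\]
Together with \eqref{h1}, this is Theorem \ref{SK}.

\subsection{Coordinates on $H^2$}

For the rest of this section, $L/K$ is a Galois extension of number fields and $T$ is a finite set of places \emph{of $L$}. We assume that $T$ contains the archimedean places and that $p\nmid|\Cl^T(L)|$.

Put $E=V_\emptyset^T(L)$. Since $H^1(G_\emptyset^T(L))=0$, formula \eqref{h1} shows that $E$ has dimension $\rho=|T|-1+\delta$. Fix cocycles $\kappa_1,\dots,\kappa_\rho:G_L\to\mu_p$ representing a basis of $E$.

Call a prime $\qg\notin T$ \emph{admissible} if $\qg\nmid p$ and $\qg$ splits completely in $L(\mu_p,\sqrt[p]{E})$. The $\kappa_j$ then vanish on $D_\qg$. For a finite set $R$ of admissible primes, write $G[R]=G_R^T(L)$. We have $V_R^T(L)=E$, so \eqref{h1} gives
\begin{equation}\label{h1R}
h^1(G[R])=|R|.
\end{equation}
In particular $H^1(G[\{\qg\}])$ is a line, and its nonzero elements are ramified at $\qg$.

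We now extend $\lambda$ to all of $H^2(G[R])$, imitating Tate's formula for the Poitou--Tate pairing (see \cite[I, \S4]{Mi}). Let $f$ be a $2$-cocycle of $G[R]$. Since $H^3(G_L,\overline L^\times)=0$, there are $2$-cochains $\eta_j$ of $G_L$ with values in $\overline L^\times$ such that $d\eta_j=f\cup\kappa_j$. Put
\begin{equation}\label{symbol}
\langle f\rangle_j=\sum_v\inv_v\bigl(\beta_v\cup\kappa_j-\eta_j\bigr).
\end{equation}
The sum is over all places, and $\beta_v\cup\kappa_j$ means $0$ when $v$ is admissible. Each expression in parentheses is a cocycle on $D_v$. For almost all $v$ it is unramified and has unit values, so the sum is finite.

The sum is independent of $\eta_j$ by the reciprocity law, and of $\beta_v$ because $\LL_v$ is orthogonal to $E$. If $f$ is replaced by $f+d\beta$ with $\beta$ a cochain of $G[R]$, we may replace $\beta_v$ by $\beta_v+\beta$ and $\eta_j$ by $\eta_j+\beta\cup\kappa_j$, and no term changes. So $\langle\ \rangle_j$ is a homomorphism $H^2(G[R])\to\F_p$. It is visibly compatible with enlarging $R$.

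If $f=d\beta$ on $G_L$, we may take $\eta_j=\beta\cup\kappa_j$. Hence $\langle f\rangle_j=\lambda(f)(\kappa_j)$ for $f\in\Sh(G[R])$.

Let $\Omega(R)$ be the space $\F_p^\rho\oplus\bigoplus_{v\in R}H^2(D_v)$ if $\delta=0$. If $\delta=1$, let it be the subspace on which the local invariants have sum zero. For $R\neq\emptyset$ we have
\[
\dim\Omega(R)=|T|+|R|-1 .
\]
Lemma \ref{lambda} now yields:

\begin{lemma}\label{Theta}
The map $\Theta:f\mapsto\bigl((\langle f\rangle_j)_j,(f_v)_v\bigr)$ is an injection $H^2(G[R])\to\Omega(R)$, compatible with enlarging $R$. In particular, the inflation maps between the groups $H^2(G[R])$ are injective.
\end{lemma}

Let $\HH$ be the union of the $H^2(G[R])$. Let $\HH(R)$ be the subspace of classes $f\in\HH$ with $f_v=0$ for all $v\notin R$. Then $H^2(G[R])\subset\HH(R)$, and $\Theta$ embeds $\HH(R)$ in $\Omega(R)$.

\subsection{An application of the Chebotarev density theorem}\label{sec:cheb}

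Fix an admissible prime $\ag$ and a nonzero $\alpha\in H^1(G[\{\ag\}])$. The class $\alpha\cup\nu_\ag$ generates $H^2(D_\ag)$. For $f$ in $\HH$ or in some $\Omega(R)$, define $i(f)\in\F_p$ by
\[
f_\ag=i(f)\,\alpha\cup\nu_\ag .
\]
Call an admissible prime $\qg\neq\ag$ \emph{linked} if $\alpha(\Frob_\qg)\neq0$ and if there is a character $\psi_\qg\in H^1(G[\{\qg\}])$ with $\psi_\qg(\Frob_\ag)=1$. This character is then unique, and we put
\[
e_\qg=\alpha\cup\psi_\qg\in\HH(\{\ag,\qg\}).
\]
We have $i(e_\qg)=1$, and the local class of $e_\qg$ at $\qg$ is nonzero.

\begin{prop}\label{cheb}
Let $R$ be a finite set, possibly empty, of linked primes. For each $\qg\in R$, let $\omega_\qg\in\Omega(\{\ag,\qg\})$. There is a set of positive density of primes of $K$, completely split in $L$, each lying under a linked prime $\cg\notin R$ such that
\[
\Theta\bigl(\psi_\qg\cup\psi_\cg+i(\omega_\qg)\,e_\cg\bigr)=\omega_\qg\qquad\text{for all }\qg\in R.
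\]
\end{prop}

\begin{proof}
Put $\theta_\qg=\psi_\qg+i(\omega_\qg)\alpha$, so that the class in question is $\theta_\qg\cup\psi_\cg$. Let $(n_{\qg,j})_j\in\F_p^\rho$ be the first component of $\omega_\qg$, and write its component at $\qg$ as $y_\qg\,\psi_\qg\cup\nu_\qg$. Put $L'=L(\mu_p)$, and let $\zeta$ generate $\mu_p$.

Since $p\nmid|\Cl^T(L)|$, every prime $w\notin T$ has an element of $L^\times$ whose valuation is $\equiv1\bmod p$ at $w$ and $\equiv0\bmod p$ at all other primes outside $T$. Let $\varpi_w:G_L\to\mu_p$ be a Kummer cocycle of such an element.

\smallskip
\emph{a. The coordinates as functions of the Frobenius element.}
The class of $\theta_\qg\cup\kappa_j$ in $H^2(G_L,\mu_p)$ is locally trivial everywhere. Indeed, $\theta_\qg$ vanishes at $T$ and $\kappa_j$ vanishes at the admissible primes. At any other prime, $\theta_\qg$ is unramified and the elements of $E$ have valuation divisible by $p$. Hence $\theta_\qg\cup\kappa_j=d\xi_{\qg,j}$ for a cochain $\xi_{\qg,j}:G_L\to\mu_p$.

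Choose a finite set of places $\Sigma$ containing $T$, $R$, $\ag$ and the primes above $p$. We take it so large that all the $\theta_\qg$, $\kappa_j$, $\xi_{\qg,j}$ factor through a finite Galois extension of $L$ which contains $L'$ and is unramified outside $\Sigma$.

Let $\cg\notin\Sigma$ be admissible, let $g\in D_\cg$ be a Frobenius element, and let $\psi$ generate $H^1(G[\{\cg\}])$. As $\psi$ is ramified at $\cg$, local duality gives an isomorphism $\iota:\mu_p\to\F_p$ such that
\[
\inv_\cg(\psi\cup u)=-\iota(u(g))\qquad\text{for all unramified }u\in H^1(D_\cg,\mu_p).
\]
For $w\in\Sigma\smallsetminus T$, the class $\psi\cup\varpi_w$ is locally trivial outside $w$ and $\cg$. The reciprocity law gives
\begin{equation}\label{rec}
\psi(\Frob_w)=\iota(\varpi_w(g)).
\end{equation}

We compute \eqref{symbol} for $f=\psi\cup\theta_\qg$, taking $\eta_j=-\psi\cup\xi_{\qg,j}$.
\begin{itemize}
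\item At $w\in T$ the term is zero, since $\psi$ vanishes on $D_w$.
\item At $w\notin\Sigma\cup\{\cg\}$ the local cocycle is unramified with values in $\mu_p$, so the term is zero.
\item At $w\in\Sigma\smallsetminus T$ we have $\psi=\psi(\Frob_w)\nu_w$ on $D_w$. If $w$ is not admissible, take for $\beta_w$ the product of $\psi(\Frob_w)$ and a fixed unramified cochain with coboundary $\nu_w\cup\theta_\qg$. Whether or not $w$ is admissible, the term is $t_{\qg,j,w}\,\psi(\Frob_w)$, where $t_{\qg,j,w}\in\F_p$ is independent of $\cg$ and $\psi$.
\item On $D_\cg$ the cochain $\xi_{\qg,j}$ is an unramified homomorphism, so the term at $\cg$ is $-\iota(\xi_{\qg,j}(g))$.
\end{itemize}
Put $\Xi_{\qg,j}=\xi_{\qg,j}-\sum_{w\in\Sigma\smallsetminus T}t_{\qg,j,w}\,\varpi_w$. This cochain does not depend on $\cg$. By \eqref{rec} and the anticommutativity of the cup product,
\begin{equation}\label{redei}
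\langle\theta_\qg\cup\psi\rangle_j=\iota(\Xi_{\qg,j}(g)),\qquad d\,\Xi_{\qg,j}=\theta_\qg\cup\kappa_j .
\end{equation}
Thus these coordinates are triple symbols of R\'edei type.

\smallskip
\emph{b. Choice of the Frobenius element.}
We claim that there is $g\in G_{L'}$ such that, for all $\qg\in R$ and all $j$:
\begin{enumerate}
\item[(i)] $\kappa_j(g)=0$, $\theta_\qg(g)=0$, $\varpi_\ag(g)=\zeta$ and $\alpha(g)\neq0$;
\item[(ii)] $\varpi_\qg(g)=y_\qg\zeta$, in case $\delta=0$;
\item[(iii)] $\Xi_{\qg,j}(g)=n_{\qg,j}\zeta$.
\end{enumerate}
Use $\zeta$ to view the Kummer cocycles as characters $G_{L'}\to\F_p$.

Suppose $\delta=0$. The families $\{\alpha,\theta_\qg\}$ and $\{\kappa_j,\varpi_\ag,\varpi_\qg\}$ are each linearly independent over $L$. They remain so over $L'$, since $p\nmid[L':L]$. They lie in different eigenspaces of $\Gal(L'/L)$, so their union is independent. Hence (i) and (ii) can be satisfied.

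Suppose $\delta=1$. Ramification at $R$ and at $\ag$ shows that the family $\{\theta_\qg,\varpi_\ag,\kappa_j\}$ is independent. The Kummer element of $\alpha$ has valuation prime to $p$ at $\ag$ and at no other prime. So $\alpha$ is a nonzero multiple of $\varpi_\ag$ plus a combination of the $\kappa_j$. The last condition in (i) therefore follows from the others, and (i) can be satisfied.

In both cases the $\theta_\qg$ and $\kappa_j$ are independent on $G_{L'}$. Choose elements $s_\qg,s_j\in G_{L'}$ forming a dual family. By \eqref{redei}, for $s,s'\in G_{L'}$ we have
\[
\Xi_{\qg,j}(ss')=\Xi_{\qg,j}(s)+\Xi_{\qg,j}(s')-\theta_\qg(s)\kappa_j(s'),
\]
and hence
\[
\Xi_{\qg,j}(ss's^{-1}s'^{-1})=\theta_\qg(s')\kappa_j(s)-\theta_\qg(s)\kappa_j(s').
\]
Multiplying $g$ by $s_js_\qg s_j^{-1}s_\qg^{-1}$ therefore adds $\zeta$ to $\Xi_{\qg,j}(g)$. It changes no other $\Xi_{\qg',j'}(g)$, and it changes the value of no character. So we can also satisfy (iii).

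\smallskip
\emph{c. Choice of the prime.}
Let $M/K$ be a finite Galois extension containing $L'$ through which $\alpha$ and the finitely many cochains used above factor. Consider the primes of $K$ which are unramified in $M$, do not lie under $\Sigma$, and have the class of $g$ as Frobenius class. They have positive density and split completely in $L'$. Above each of them lies a prime $\cg$ of $L$ whose Frobenius element in $\Gal(M/L)$ is $hgh^{-1}$ for some $h\in G_L$.

For each of the cochains $u=\kappa_j,\varpi_w,\Xi_{\qg,j}$ we have $u(hgh^{-1})=h\cdot u(g)$. For $\Xi_{\qg,j}$ this follows from \eqref{redei} and $\theta_\qg(g)=0$, $\kappa_j(g)=0$. So $\cg$ is admissible. After composing $\iota$ with the action of $h$, formulas \eqref{rec} and \eqref{redei} hold with our element $g$.

Rescale $\psi$ so that $\iota(\zeta)=1$. By (i) and \eqref{rec}, the prime $\cg$ is linked and $\psi=\psi_\cg$. By (iii), we have $\langle\theta_\qg\cup\psi_\cg\rangle_j=n_{\qg,j}$.

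It remains to compare local classes. That of $\theta_\qg\cup\psi_\cg$ at $\cg$ is zero, since $\theta_\qg(g)=0$. At $\ag$ it is $i(\omega_\qg)\,\alpha\cup\nu_\ag$, as required. At $\qg$ it is $\psi_\cg(\Frob_\qg)\,\psi_\qg\cup\nu_\qg$. If $\delta=0$, this is the required class by (ii) and \eqref{rec}. If $\delta=1$, it is the required class because the component at $\ag$ of an element of $\Omega(\{\ag,\qg\})$ determines its component at $\qg$.
\end{proof}

\begin{coro}\label{dim}
The space $\HH_0=\HH(\{\ag\})$ has dimension $|T|$, and $\lambda$ is an isomorphism $\HH(\emptyset)\to E^\vee$. For every finite set $R$ of linked primes,
\[
\HH(\{\ag\}\cup R)=\HH_0\oplus\bigoplus_{\qg\in R}\F_p\,e_\qg .
\]
\end{coro}

\begin{proof}
The decomposition holds because $e_\qg$ generates $H^2(D_\qg)$ and is locally trivial outside $\ag$ and $\qg$. Proposition \ref{cheb} with $R=\emptyset$ gives a linked prime $\qg$. With $R=\{\qg\}$, it shows that $\Theta$ maps $\HH(\{\ag,\qg\})$ onto $\Omega(\{\ag,\qg\})$, which has dimension $|T|+1$. Both remaining assertions follow.
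\end{proof}

\section{Construction of an aspherical pair with three ramified primes}

We now take $K$, $T$, $n$ and $\MM$ as in Proposition \ref{B}.

\subsection{The first prime}

Choose a prime $a\notin T\cup\MM$, not dividing $p$, which splits completely in the extension of $K$ generated by all $p^2n$-th roots of all $T$-units. Then the multiplicative group of the residue field at $a$, modulo the $T$-units, is cyclic of order divisible by $p^2n$.

Since $p\nmid|\Cl^T(K)|$, class field theory gives a cyclic extension $K_1/K$ of degree $p^2n$ which is split at $T$, unramified outside $a$, and totally ramified at $a$. Let $L$ be its subextension of degree $n$, and $\ag$ the prime of $L$ above $a$. Put
\[
\Gamma=\Gal(L/K)=\langle\gamma\rangle,\qquad\Gamma_0=\langle\gamma^p\rangle .
\]

We have $p\nmid|\Cl^{T_L}(L)|$. Otherwise $L$ would have an unramified $T_L$-split extension of degree $p$ which is Galois over $K$, hence abelian over $K$. The inertia field of $a$ in it would be a nontrivial unramified $T$-split $p$-extension of $K$, which is impossible.

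Let $\alpha$ be a nonzero character of $\Gal(K_1/L)\simeq\Z/p^2\Z$ with values in $\F_p$. It is a nonzero element of $H^1(G_{\{\ag\}}^{T_L}(L))$, so $\ag$ is admissible by \eqref{h1}. It is $\Gamma$-invariant, and
\[
\alpha\cup\alpha=0 .
\]
For odd $p$ this is automatic; for $p=2$ it holds in $H^2(\Z/4\Z)$.

We apply Section 2 to $L$, $T_L$, $\ag$ and $\alpha$. The group $\Gamma$ acts on $\HH$, preserving $\HH_0$, and it permutes the linked primes. We have $\sigma\psi_\qg=\psi_{\sigma\qg}$ and $\sigma e_\qg=e_{\sigma\qg}$ for $\sigma\in\Gamma$.

The dimension of $\HH_0$ is $n|T|$, but the number of its generators is bounded independently of $n$.

\begin{lemma}\label{gen}
The $\F_p[\Gamma_0]$-module $\HH_0$ is generated by $p(|T|+2)+1$ elements.
\end{lemma}

\begin{proof}
The cokernel of $H^1(G_K,\mu_p)\to H^1(G_L,\mu_p)^\Gamma$ embeds in $H^2(\Gamma,\mu_p(L))$, which has dimension at most $1$. An element of $K^\times/K^{\times p}$ whose image lies in $E$ belongs to $V_\emptyset^{T\cup\{a\}}(K)$, which has dimension $|T|+\delta$. Thus $\dim E^\Gamma\leq|T|+2$.

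Since $\gamma^p-1=(\gamma-1)^p$ on $E$, we get $\dim E^{\Gamma_0}\leq p(|T|+2)$. By Nakayama's lemma, $E^\vee$ is generated by that many elements. Finally, $\lambda$ is canonical, so it identifies $E^\vee$ with $\HH(\emptyset)$ as a $\Gamma$-module, and $\HH(\emptyset)$ has codimension at most $1$ in $\HH_0$.
\end{proof}

Partition $\Gamma$ as $\Gamma_0\sqcup\Gamma_1\sqcup\Gamma_2$, where $\Gamma_1=\{\gamma,\gamma^2,\dots,\gamma^{p-1}\}$. Then
\[
|\Gamma_2|\geq\frac n2-(p-1)\geq p(|T|+2)+1 .
\]
We can therefore fix a family $(h_\sigma)_{\sigma\in\Gamma_2}$ which generates $\HH_0$ over $\F_p[\Gamma_0]$.

\subsection{Two primes with the same spin}

Let $\bg$ be a linked prime lying over a prime of $K$ which splits completely in $L$. By Corollary \ref{dim}, for $\sigma\neq1$ there is a unique expression
\begin{equation}\label{spin}
\psi_{\sigma\bg}\cup\psi_\bg=z_\sigma+u_\sigma e_{\sigma\bg}+w_\sigma e_\bg,\qquad z_\sigma\in\HH_0,\quad u_\sigma,w_\sigma\in\F_p .
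\end{equation}
For $\sigma=1$, put $z_1=\psi_\bg\cup\psi_\bg$ and $u_1=w_1=0$. We have $z_1\in\HH_0$. Indeed $z_1=0$ for odd $p$. For $p=2$, the class $z_1$ is locally trivial outside $\bg$, and hence also at $\bg$ by reciprocity.

We call $(z_\sigma,u_\sigma,w_\sigma)_{\sigma\in\Gamma}$ the \emph{spin} of $\bg$. It takes only finitely many values.

Both characters in \eqref{spin} are unramified at $\ag$, so
\begin{equation}\label{isum}
i(z_\sigma)+u_\sigma+w_\sigma=0 .
\end{equation}
Applying $\sigma$ to the equation \eqref{spin} for $\sigma^{-1}$ and using anticommutativity, we find for all $\sigma\in\Gamma$
\begin{equation}\label{anti}
\sigma z_{\sigma^{-1}}=-z_\sigma,\qquad u_{\sigma^{-1}}=-w_\sigma,\qquad w_{\sigma^{-1}}=-u_\sigma .
\end{equation}

To the prime $\sigma\bg$ we attach the class
\[
f_{\sigma\bg}=-z_\sigma+(1-u_\sigma)e_{\sigma\bg}+d_\sigma\in\HH(\{\ag,\sigma\bg\}),
\qquad
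d_\sigma=\begin{cases}0&\text{if }\sigma\in\Gamma_0,\\ e_{\sigma\bg}&\text{if }\sigma\in\Gamma_1,\\ h_\sigma&\text{if }\sigma\in\Gamma_2.\end{cases}
\]
By \eqref{isum}, we have $i(f_{\sigma\bg})=w_\sigma+1+i(d_\sigma)$.

Now construct linked primes $\bg_1,\bg_2,\dots$, lying over distinct primes of $K$ which are outside $\MM$ and split completely in $L$. The prime $\bg_k$ is given by Proposition \ref{cheb}, with $R=\bigcup_{l<k}\Gamma\bg_l$ and $\omega_\qg=\Theta(f_\qg)$.

Two terms $\bg=\bg_l$ and $\cg=\bg_k$ of this sequence, with $l<k$, have the same spin. Let $b$ and $c$ be the primes of $K$ below them, and set
\[
S_0=\{a,b,c\},\qquad R_0=(S_0)_L=\{\ag\}\cup\Gamma\bg\cup\Gamma\cg .
\]

\subsection{Computation of the cup products}

Write $\psi_\sigma,e_\sigma$ for $\psi_{\sigma\bg},e_{\sigma\bg}$, and $\psi'_\sigma,e'_\sigma$ for $\psi_{\sigma\cg},e_{\sigma\cg}$. With $d_\sigma$ the classes attached to $\bg$, put
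\[
\Delta_\sigma=d_\sigma-i(d_\sigma)e'_1,\qquad\varphi_\sigma=\psi_\sigma+\psi'_\sigma+\alpha .
\]

\begin{prop}\label{cup}
Let $V\subset H^1(G[R_0])$ be the span of the $\varphi_\sigma$ with $\sigma\in\Gamma_0$. The cup product vanishes on $V\times V$ and maps $H^1(G[R_0])\otimes V$ onto $\HH(R_0)$. In particular $H^2(G[R_0])=\HH(R_0)$.
\end{prop}

\begin{proof}
By Lemma \ref{Theta} we may compute in $\HH$. For every $\sigma\in\Gamma$ we have
\begin{align*}
\psi_\sigma\cup\psi_1&=z_\sigma+u_\sigma e_\sigma+w_\sigma e_1,\\
\psi'_\sigma\cup\psi'_1&=z_\sigma+u_\sigma e'_\sigma+w_\sigma e'_1,\\
\psi_\sigma\cup\psi'_1&=-z_\sigma-u_\sigma e_\sigma-w_\sigma e'_1+e_\sigma-e'_1+\Delta_\sigma,\\
\psi'_\sigma\cup\psi_1&=-z_\sigma-u_\sigma e'_\sigma-w_\sigma e_1+e'_\sigma-e_1-\sigma\Delta_{\sigma^{-1}}.
\end{align*}
The first two lines say that $\bg$ and $\cg$ have the same spin. The third is the relation $\psi_\sigma\cup\psi'_1=f_{\sigma\bg}-i(f_{\sigma\bg})e'_1$ imposed on $\cg$. The fourth follows by applying $\sigma$ to the third line for $\sigma^{-1}$, and using \eqref{anti} and anticommutativity.

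We also have $\psi_\sigma\cup\alpha=-e_\sigma$, $\psi'_\sigma\cup\alpha=-e'_\sigma$ and $\alpha\cup\alpha=0$. Therefore
\begin{align}
\psi_\sigma\cup\varphi_1&=w_\sigma(e_1-e'_1)-e'_1+\Delta_\sigma,\label{c1}\\
\psi'_\sigma\cup\varphi_1&=-w_\sigma(e_1-e'_1)-e_1-\sigma\Delta_{\sigma^{-1}},\label{c2}\\
\alpha\cup\varphi_1&=e_1+e'_1.\notag
\end{align}
Adding these gives
\[
\varphi_\sigma\cup\varphi_1=\Delta_\sigma-\sigma\Delta_{\sigma^{-1}},
\]
which is zero for $\sigma\in\Gamma_0$. Since $\tau\varphi_\sigma=\varphi_{\tau\sigma}$, the cup product vanishes on $V\times V$.

Let $W$ be the image of $H^1(G[R_0])\otimes V$. It is stable under $\Gamma_0$. Taking $\sigma=1$ in \eqref{c1} and \eqref{c2} shows that $e_1,e'_1\in W$. The same two formulas then show that $\Delta_\sigma$ and $\sigma^{-1}\Delta_\sigma$ lie in $W$ for every $\sigma\in\Gamma$.

For $\sigma\in\Gamma_1$ these two classes are $e_\sigma-e'_1$ and $e_1-e'_{\sigma^{-1}}$. The set $\{1\}\cup\Gamma_1$ represents $\Gamma/\Gamma_0$, and so does the set of its inverses. Hence $W$ contains every $e_\sigma$ and every $e'_\sigma$.

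For $\sigma\in\Gamma_2$ we have $\Delta_\sigma=h_\sigma-i(h_\sigma)e'_1$, so $h_\sigma\in W$. Hence $\HH_0\subset W$. By Corollary \ref{dim}, $W=\HH(R_0)$.
\end{proof}

\subsection{Proof of Proposition \ref{B}}

Put $G=G_{S_0}^T(K)$. The kernel of $G\to\Gamma$ is $G[R_0]$. By \eqref{h1R}, Corollary \ref{dim} and Proposition \ref{cup},
\[
h^1(G[R_0])=2n+1,\qquad h^2(G[R_0])=n|T|+2n .
\]
Theorem \ref{mild} applies to $G[R_0]$, with $U$ any complement of $V$. This proves (1), and shows that $\cd G[R_0]=2$ and $\chi_2(G[R_0])=n|T|$.

To descend to $G$, we use Koch's criterion (see \cite[3.3.15 and 3.3.16]{NSW}). It states that a finitely presented pro-$p$ group $G$ satisfies $\chi_2(G')\leq(G:G')\chi_2(G)$ for every open subgroup $G'$, and that $\cd G\leq2$ if and only if equality holds for a cofinal family of $G'$. With Theorem \ref{SK} we obtain
\[
n|T|=\chi_2(G[R_0])\leq n\,\chi_2(G)\leq n|T| .
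\]
Hence $\chi_2(G)=|T|$. For every open subgroup $G'$ of $G[R_0]$ we then have
\[
\chi_2(G')=(G[R_0]:G')\,\chi_2(G[R_0])=(G:G')\,\chi_2(G).
\]
So $\cd G\leq2$, which proves (2).

The group $V_\emptyset^T(K)$ is generated by $T$-units. These are local $p$-th powers at $a$ by the choice of $a$. The same holds at $b$ and $c$, because $\bg$ and $\cg$ are admissible and have the same completions as $b$ and $c$. So $V_{S_0}^T(K)=V_\emptyset^T(K)$. By \eqref{h1}, $h^1(G)=3$ and each $v\in S_0$ is ramified.

For $v\in S_0$ we have $D_v(p)\simeq\Z_p\rtimes\Z_p$, and the quotient acts faithfully on the inertia subgroup. Since $G$ is torsion-free, the inertia subgroup injects into $G$. The kernel of $D_v(p)\to G$ is normal and meets the inertia subgroup trivially, so it centralizes that subgroup. By faithfulness the kernel is contained in the inertia subgroup, and so it is trivial. This proves (3). \qed

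\section{Proof of Theorem \ref{A}}

Following Schmidt \cite{S2}, we first require the primes of $S$ to split, and then remove this condition. We give a group-theoretic argument for the second step, which is valid for every $p$.

Enlarge $Q$ so that $T^\flat=S\cup T\cup Q$ satisfies $p\nmid|\Cl^{T^\flat}(K)|$. Let $S_0=\{a,b,c\}$ be given by Proposition \ref{B} for $T^\flat$, and put
\[
G=G_{S'}^T(K),\qquad G^\flat=G_{S_0}^{T^\flat}(K),\qquad d=h^1(G^\flat).
\]
Let $P_v=D_v(p)$ for $v\in S$, and $P_v=(D_v/I_v)(p)\simeq\Z_p$ for $v\in Q$. These groups have cohomological dimension at most $2$. The group $G^\flat$ is the quotient of $G$ by the closed normal subgroup $Z$ generated by their images.

Let $\Phi$ be a free pro-$p$ group of rank $d$, and lift a surjection $\Phi\to G^\flat$ to $G$. We obtain a map from the free pro-$p$ product
\[
\Pi=\Phi\amalg\coprod_{v\in S\cup Q}P_v
\]
to $G$. It is surjective on Frattini quotients, hence surjective. Let $N$ be its kernel.

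\smallskip
\emph{a. The number of relations.}
The minimal number of normal generators of $N$ is $m=\dim H^1(N)^\Pi$. By the five-term exact sequence,
\[
m=d+|Q|+\sum_{v\in S}h^1(D_v)-h^1(G)+\dim\ker\bigl(H^2(G)\to H^2(\Pi)\bigr).
\]
A class in this kernel is locally trivial outside $S_0$. By Lemma \ref{lambda} and the reciprocity law, the kernel has dimension at most $\dim V_{S'}^T(K)+3-\delta$. On the other hand, \eqref{h1} gives
\[
h^1(G)=1-\delta-|T|+\dim V_{S'}^T(K)+3-|S|+\sum_{v\in S}h^1(D_v).
\]
It follows that $m\leq d+|T^\flat|-1$. The right-hand side equals $h^2(G^\flat)$, because $(S_0,T^\flat)$ is aspherical.

Let $r_1,\dots,r_m$ be normal generators of $N$. Their images under the projection $\Pi\to\Phi$ present $G^\flat$. So $m=h^2(G^\flat)$, and this presentation of $G^\flat$ is minimal. As $\cd G^\flat=2$, its relation module modulo $p$ is free over $\F_p[[G^\flat]]$ on the images of the $r_i$ (see \cite[Ch.~V, \S6]{NSW}).

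\smallskip
\emph{b. The relation module.}
Let $X$ be a discrete $G$-module killed by $p$. A crossed homomorphism $\Pi\to X$ is given by arbitrary values on a basis of $\Phi$ and arbitrary crossed homomorphisms on the $P_v$. Taking the latter to be zero and evaluating at the $r_i$ defines a map
\[
A_X:X^d\to X^m,
\]
which is functorial in $X$.

Let $C$ and $C^\flat$ be the modules of continuous $\F_p$-valued functions on $G$ and on $G^\flat$. The map $A_{C^\flat}$ is surjective, because $H^2(G^\flat,C^\flat)=0$ and the relation module of $G^\flat$ is free on the $r_i$.

The module $C$ is the union of the modules $\Coind_Z^G\F_p[Z/Z']$, where $Z'$ runs through the open normal subgroups of $Z$. Since $Z/Z'$ is a $p$-group, each of these modules has a finite filtration whose quotients are $\Coind_Z^G\F_p=C^\flat$. Surjectivity of $A_X$ is preserved by extensions and by directed unions. Hence $A_C$ is surjective.

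In particular, the injection $\Hom_\Pi(N,C)\to C^m$ given by evaluation at the $r_i$ is bijective. By duality, $N/N^p[N,N]$ is a free $\F_p[[G]]$-module of rank $m$. Thus $H^1(N)\simeq C^m$ as a $G$-module.

\smallskip
\emph{c. The local groups.}
A crossed homomorphism $\Pi\to C$ factors through $G$ if and only if it vanishes at the $r_i$. Since $A_C$ is surjective, every crossed homomorphism $P_v\to C$ comes from one of $G$. As $H^1(G,C)=0$, we get $H^1(P_v,C)=0$.

Let $Z_v$ be the kernel of $P_v\to G$. The module $C$ has no higher cohomology for any closed subgroup of $G$. The five-term exact sequence therefore gives
\[
\Hom_{P_v}(Z_v,C)\simeq H^1(P_v,C)=0 .
\]
As $\F_p\subset C$, we have $H^1(Z_v)^{P_v}=0$, and so $Z_v=1$.

This proves (3), and it proves (2) for $v\in S$. For $v\in S_0$, the group $D_v(p)$ already injects into the quotient $G^\flat$.

\smallskip
\emph{d. Asphericity.}
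The cohomology of $\Pi$ in degrees $\geq2$ is the direct sum of that of its factors (see \cite[Ch.~IV, \S1]{NSW}). By Shapiro's lemma and step c,
\[
H^2(N)=H^2(\Pi,C)=\bigoplus_vH^2(P_v,C)=0 .
\]
So $N$ is free, and the Hochschild--Serre spectral sequence of $\Pi\to G$ has only two rows. Since $H^1(N)\simeq C^m$, it gives an injection $H^3(G)\to H^3(\Pi)=0$ and an exact sequence
\[
0\to H^1(G)\to H^1(\Pi)\to\F_p^m\to H^2(G)\to H^2(\Pi)\to0 .
\]
Thus $\cd G\leq2$, and equality holds because $G$ contains $D_a(p)$. Moreover
\[
\chi_2(G)=\chi_2(\Pi)+m=1-d+m+\sum_{v\in S\cup Q}\bigl(\chi_2(P_v)-1\bigr)=|T|+\sum_{v\in S\cup Q}\chi_2(P_v).
\]
By the structure of local pro-$p$ Galois groups (see \cite[Ch.~VII, \S5]{NSW}), $\chi_2(P_v)$ equals $-[K_v:\Q_p]$ if $v\in S$ divides $p$, and equals $0$ otherwise. Hence $\chi_2(G)=\chi(S',T)$, which proves (1). \qed

\section{Two special cases}

\subsection{The case $S=\emptyset$ and $p\nmid|\Cl^T(K)|$}\label{sec:three}

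Proposition \ref{B} gives a group $G_{S_0}^T(K)$ of cohomological dimension $2$ with exactly $3$ generators and $|T|+2$ relations. Since the ramification is tame, each of its open subgroups has finite abelianization. Taking $K=\Q$ and varying $T$, we obtain such groups with any prescribed number $m\geq3$ of relations.

Let $S_1$ be any set of tame primes for which $(S_1,T)$ is aspherical. By \eqref{h1}, the group $G_{S_1}^T(K)$ has $h^1\leq|S_1|$ and $h^2=h^1+|T|-1$. If $H^2$ is spanned by cup products, then $|S_1|^2\geq|T|-1$. So the surjectivity of the cup product in Schmidt's theorem cannot be kept with a bounded number of primes.

If $|S_1|=1$, the group is finite cyclic, and asphericity forces it to be trivial and forces $|T|=1$. Hence one prime does not suffice in general, and the best constant in Theorem \ref{A} is $2$ or $3$. We do not know which. Our method would need to control the spin of a single prime in order to reach $2$.

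\subsection{The case of a set of density one}

Let $\mathcal S$ be a set of primes of $K$ of density $1$, disjoint from $T$, and define $G_{\mathcal S}^T(K)$ as for a finite set. Apply Theorem \ref{A} with $\MM$ the complement of $\mathcal S$. Every finite subset of $\mathcal S$ is then contained in a finite set $S'\subset\mathcal S$, with three more elements, which satisfies (1) and (2).

Passing to the limit, we find that $G_{\mathcal S}^T(K)$ has cohomological dimension $2$ and contains $D_v(p)$ for every $v\in\mathcal S$. For odd $p$, or for totally imaginary $K$, this already follows from \cite{S2} and \cite{LM}. Theorem \ref{A} adds the case of $p=2$ over fields with real places, with no assumption that $\mathcal S$ contains the primes above $2$.

\end{document}
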